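\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,booktabs,tabularx,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0.2em,topsep=0.4em}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sp}{\mathscr S_p}
\newcommand{\bX}{\mathbf X}
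\newcommand{\bB}{\mathbf B}
\newcommand{\rot}{\mathsf R}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{\textbf{Entire Logarithmic Signatures\\ of Rough Paths in Banach Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p\geq1$ and every real Banach space, we determine the weakly geometric $p$-rough paths whose logarithmic signature has infinite radius of convergence. Their signatures are exactly the elements $a\e^Pa^{-1}$, where $a$ is the signature of a prefix and $P$ is a uniquely determined Lie polynomial of degree at most $\lfloor p\rfloor$. This extends Boguslavskaya's solution of the modified Lyons--Sidorova conjecture from bounded-variation paths in finite dimensions to all weakly geometric rough paths, and it answers a question of Boedihardjo, Geng and Wang. For every other signature $g$ we prove that $\psi(\log g)$ has infinite radius if and only if $\psi$ is an entire function of period $2\pi i\nu$, where $\nu$ is the largest integer such that $g$ is the $\nu$th power of a signature. In particular, a single entire irrational power of $g$ already forces the normal form. The proof closes the path into a loop modulo $g$ and shows that line integrals along this loop are invariant under rotations.
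\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Entire logarithms beyond bounded variation}

Let $V$ be a real Banach space whose tensor powers carry reasonable norms in the sense of Section~\ref{sec:norms}, for instance the projective norms. Fix $p\geq1$ and put $N=\lfloor p\rfloor$. A weakly geometric $p$-rough path $\bX$ on $[0,T]$ has a signature $S_{s,t}(\bX)$ over each subinterval, and we write $S(\bX)=S_{0,T}(\bX)$. These signatures form a group $\Sp$ of tensor series. When $p=1$, they are the series of iterated integrals of continuous paths of bounded variation. For a tensor series $y=\sum_ny_n$, put
\[
R(y)=\Bigl(\limsup_{n\to\infty}\norm{y_n}^{1/n}\Bigr)^{-1},
\]
and call $y$ \emph{entire} if $R(y)=\infty$. Every signature is entire. Its logarithm always has positive radius \cite{LS,CL}, but is usually not entire.

Lyons and Sidorova \cite{LS} conjectured that line segments are the only tree-reduced paths of bounded variation with entire logarithmic signature, and proved this for two classes of paths. Friz, Lyons and Seigal \cite{FLS} treated polynomial logarithms. Boedihardjo, Geng and Wang \cite{BGW} observed that the conjecture must allow for conjugation, and proved straightness when the logarithm is entire on every subinterval. Boguslavskaya \cite{Bog} then established the modified conjecture: if $p=1$ and $\dim V<\infty$, the signatures with entire logarithm are the conjugates $a\e^va^{-1}$ of line signatures. We remove both restrictions.

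\subsection{The normal form for rough paths}

If $P$ is a Lie polynomial of degree at most $N$, without constant term, then
\[
\lambda_P(t)=\e^{tP},\qquad 0\leq t\leq1,
\]
defines a weakly geometric $p$-rough path with logarithmic signature $P$. These are the \emph{pure rough paths} of \cite{BGS}. Entire series form an algebra, so $aPa^{-1}=\log(a\e^Pa^{-1})$ is entire for every $a\in\Sp$; compare \cite[Proposition~2.6]{BGW}. A classification must therefore include all conjugates of pure rough paths.

For $p\geq2$ this family is much larger than for $p=1$. It contains nontrivial loops, such as the pure area path $\lambda_{[v,w]}$, and $P$ is no longer determined by the increment. The same example shows that the identity at the centre of \cite{Bog} fails: a matrix development of the logarithm need not have the spectrum of the developed increment. A different argument is needed.

\subsection{Main results}

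\begin{theorem}[Classification of entire logarithmic signatures]\label{thm:main}
Let $V$ be a real Banach space, let $p\geq1$, and let $\bX$ be a weakly geometric $p$-rough path in $V$, with signature $g$. Then $R(\log g)=\infty$ if and only if
\begin{equation}\label{eq:normal}
g=a\e^Pa^{-1}
\end{equation}
for some $a\in\Sp$ and some Lie polynomial $P$ of degree at most $\lfloor p\rfloor$. In that case $P$ is determined by $g$, and one can take $a=S_{0,t_*}(\bX)$ for some $t_*\in[0,T]$.
\end{theorem}

For $p<2$, the polynomial $P$ is the increment of the path, and a loop with entire logarithm has trivial signature.

Write $*$ for concatenation, $\overleftarrow{\bB}$ for the reverse of $\bB$, and $\sim_{\mathrm{rep}}$ for equality up to increasing reparametrisation and waiting intervals. A rough path is \emph{tree-reduced} if no nonconstant subpath has trivial signature.

\begin{corollary}[Modified Lyons--Sidorova conjecture for rough paths]\label{cor:path}
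A tree-reduced weakly geometric $p$-rough path $\bX$ has entire logarithmic signature if and only if
\[
\bX\sim_{\mathrm{rep}}\bB*\lambda_P*\overleftarrow{\bB}
\]
for a prefix $\bB$ of $\bX$ and a Lie polynomial $P$ of degree at most $\lfloor p\rfloor$. The prefix is unique up to waiting intervals.
\end{corollary}

The next statement answers the first question in \cite[Section~1.3]{BGW}.

\begin{corollary}[Entire logarithms on all subintervals]\label{cor:sub}
The series $\log S_{s,t}(\bX)$ is entire for all $s<t$ if and only if $S_{0,t}(\bX)=\e^{\theta(t)P}$ for a Lie polynomial $P$ of degree at most $\lfloor p\rfloor$ and a continuous real function $\theta$. In particular, a tree-reduced path with this property is a reparametrised pure rough path.
\end{corollary}

The logarithm is only one function of $g$. For a formal power series $\psi\in\C[[z]]$, the tensor series $\psi(\log g)$ is defined degree by degree; an example is the power $g^\theta=\e^{\theta\log g}$. We determine all $\psi$ for which this series is entire.

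\begin{theorem}[Entire functions of a signature]\label{thm:calculus}
Let $g\in\Sp\setminus\{1\}$ and $\psi\in\C[[z]]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g$ has the form \eqref{eq:normal}, then $\psi(\log g)$ is entire if and only if $\psi$ is an entire function.
\item Otherwise there is a largest integer $\nu\geq1$ such that $g$ is a $\nu$th power in $\Sp$. In this case $\psi(\log g)$ is entire if and only if $\psi$ is an entire function and
\[
\psi(z+2\pi i\nu)=\psi(z)\qquad(z\in\C).
\]
\end{enumerate}
Consequently, if $g^\theta$ is entire for one $\theta\in\C\setminus\Q$, then $g$ has the form \eqref{eq:normal}. For $\theta\in\Q$, the series $g^\theta$ is entire if and only if it belongs to $\Sp$.
\end{theorem}

To our knowledge this is new even for planar paths of bounded variation. In finite dimensions, failure of the normal form is always detected by the Magnus expansion of a single linear equation. For a linear map $\Phi:V\to M_q(\C)$, we use the same letter for its multiplicative extension to tensors.

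\begin{theorem}[Divergence in a matrix development]\label{thm:matrix}
Let $\dim V<\infty$, and suppose that $g\in\Sp$ does not have the form \eqref{eq:normal}. Then $\sum_n\Phi((\log g)_n)$ diverges for some $q\geq1$ and some linear $\Phi:V\to M_q(\C)$.
\end{theorem}

\begin{remark}[Sharpness]
Every Lie polynomial of degree at most $\lfloor p\rfloor$ occurs in Theorem~\ref{thm:main}. Moreover, infinite radius cannot be replaced by a finite threshold depending on the length and increment of the path. Indeed, concatenating $n$ copies of $\gamma/n$, for a path $\gamma$ of bounded variation, preserves both quantities and multiplies the radius of the logarithm by $n$.
\end{remark}

\subsection{Comparison with earlier work}

Table~\ref{tab:comparison} compares our results with the two closest papers.

\begin{table}[H]
\centering
\caption{Comparison with \cite{BGW} and \cite{Bog}.}\label{tab:comparison}
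\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}p{0.19\textwidth}XXX@{}}
\toprule
Issue & Boedihardjo--Geng--Wang & Boguslavskaya & Present paper\\
\midrule
State space & Finite-dimensional & Finite-dimensional & Any Banach space\\
Entire logarithm of the whole path & Integral identities for non-closed rough paths & Classification for $p=1$ & Classification for all $p$\\
Loops & Posed as a question & Trivial for $p=1$ & Classified for all $p$\\
All subintervals & Straightness for $p=1$ & Hypothesis not needed & Classification for all $p$\\
Other functions of $g$ & Not considered & Not considered & Classified\\
\bottomrule
\end{tabularx}
\end{table}

Several ideas come from earlier work. The principle that an entire logarithm forces integrals at frequencies in $2\pi i\Z$ to vanish is due to \cite{BGW}, following \cite{LS}, and Proposition~\ref{prop:resonance} is a general form of it. Detecting a piece of an injective signature path by a one-form on a finite-dimensional image is the method of Boedihardjo, Geng, Lyons and Yang \cite{BGLY}, who build on \cite{HL,LQ}; Section~\ref{sec:integrals} adapts it to functionals of infinite degree. The passage from signature conjugacy to path conjugacy follows the axis and gate argument of \cite{Bog}. The algebra of entire series is taken from \cite{CL}.

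The new ingredients are the eigenfunctionals of Section~\ref{sec:eigen}, which take the place of the functions $\e^{i\omega x}$ of a coordinate and exist even when the increment vanishes, and the interpretation of the integral identities as a rotational symmetry. We do not use the classification in \cite{Bog}, so we also obtain a second proof of it.

\subsection{Proof architecture}

Write $l=\log g$. The argument has four parts.
\begin{enumerate}
\item Section~\ref{sec:integrals} integrates one-forms along finite-dimensional images of a signature path. Integrals of polynomial forms depend only on the endpoints, whereas smooth forms detect every piece of an injective path.
\item Section~\ref{sec:eigen} constructs functionals on which left multiplication by $l$ acts as a scalar. The relation $g\,\psi(l)=\psi(l)\,g$ then forces the integrals of frequency $2\pi ik$ to vanish, unless $2\pi ik$ is a period of $\psi$.
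\item Section~\ref{sec:symmetry} reduces to a path that is a simple closed curve modulo the powers of $g$. The flow $g^\theta$ acts on this quotient by rotations. A rotation that preserves all the integrals must keep the base point on the curve. If all rotations do so, the curve is an orbit and the path is pure.
\item Section~\ref{sec:proofs} deduces the stated results.
\end{enumerate}

\section{Notation and preliminary material}

\subsection{Norms, tensor algebra, and group-like series}\label{sec:norms}

We write $V^{\otimes n}$ for the completed tensor powers, with $V^{\otimes1}=V$. Their norms are \emph{reasonable} if:
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
\item $\norm{u\otimes u'}\leq\norm u\norm{u'}$ for $u\in V^{\otimes j}$ and $u'\in V^{\otimes k}$;
\item permutations of the factors are isometries;
\item $\norm{\phi\otimes\phi'}\leq\norm\phi\norm{\phi'}$ for $\phi\in(V^{\otimes j})^*$ and $\phi'\in(V^{\otimes k})^*$.
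\end{enumerate}
The projective, injective and Hilbert--Schmidt norms are examples. By (N3) and the Hahn--Banach theorem, the contraction $\phi\otimes\id:V^{\otimes(j+k)}\to V^{\otimes k}$ has norm at most $\norm\phi$. No approximation property of $V$ is assumed. A complex tensor $u$ is given the norm $\inf\sum\abs{c_j}\norm{u_j}$, taken over representations $u=\sum c_ju_j$ with $u_j$ real. Then (N1) and (N2) persist, and (N3) holds for complex functionals with an extra factor $4$.

Formal series $y=\sum_{n\geq0}y_n$ have complex components and carry the degreewise topology. Put $\varepsilon(y)=y_0$ and
\[
\norm y_r=\sum_nr^n\norm{y_n},\qquad
\cA_r=\{y:\norm y_r<\infty\},\qquad
\cA=\bigcap_{r>0}\cA_r.
\]
Each $\cA_r$ is a Banach algebra, and $\cA$ is the Fr\'echet algebra of entire series. Finite linear combinations of words $v_1\cdots v_n$ are dense in each.

We also use double series, whose $(j,k)$ component lies in the complexification of $V^{\otimes(j+k)}$. The double series $y\boxtimes y'$ has components $y_j\otimes y'_k$, and the product is determined by $(b\boxtimes b')(y\boxtimes y')=by\boxtimes b'y'$. By (N1) and (N2), the entire double series form a Fr\'echet algebra $\cA^{(2)}$, in which the elements $y\boxtimes y'$ with $y,y'\in\cA$ span a dense subspace. The coproduct $\Delta$ is the degreewise continuous algebra homomorphism with $\Delta v=v\boxtimes1+1\boxtimes v$ for $v\in V$. On degree $n$ it is a sum of $2^n$ permutations, so it maps $\cA$ continuously into $\cA^{(2)}$.

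A real series $x$ is \emph{group-like} if $x_0=1$ and $\Delta x=x\boxtimes x$. Equivalently, $l=\log x$ satisfies $\Delta l=l\boxtimes1+1\boxtimes l$; equivalently again, each $l_n$ lies in the closed span of the Lie brackets of degree $n$. A \emph{Lie polynomial} is such a series $l$ with finitely many nonzero components. The inverse of a group-like series is obtained by reversing the tensor factors and multiplying level $n$ by $(-1)^n$. These facts follow from identities between finite sums of permutations \cite{Reu}, and so remain valid after completion. Let $\cG$ be the group of entire group-like series.

\subsection{Entire functionals}

Let $\cF$ be the continuous dual of $\cA$. Its elements are the sequences $\xi=(\xi_n)$ of functionals with $\norm{\xi_n}\leq Cs^n$ for some $C$ and $s$. For $b\in\cA$ and $v\in V$, put
\[
\xi^b(y)=\xi(by),\qquad (D_v\xi)(y)=\xi(yv).
\]
These operations commute, and $\xi^b$ satisfies the same bound as $\xi$ with $C$ replaced by $C\norm b_s$. A functional $\xi$ is determined by $\xi(1)$ and the $D_v\xi$. For $\eta\in\cF$, the contraction $\id\boxtimes\eta$ maps $\cA^{(2)}$ continuously into $\cA$.

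The shuffle product $\xi\sh\eta=(\xi\boxtimes\eta)\circ\Delta$ makes $\cF$ a commutative algebra with unit $\varepsilon$, and each $D_v$ is a derivation of it. The half-shuffle $\xi\succ\eta$ retains only those terms in which the last tensor factor is assigned to $\eta$. It is characterised by
\begin{equation}\label{eq:half}
(\xi\succ\eta)(1)=0,\qquad D_v(\xi\succ\eta)=\xi\sh D_v\eta .
\end{equation}
If $\norm{\xi_n}\leq Cs^n$ and $\norm{\eta_n}\leq C's^n$, then the $n$th component of either product has norm at most $4CC'(2s)^n$. For $x\in\cG$, the identity $\Delta(xy)=(x\boxtimes x)\Delta y$ gives
\[
(\xi\sh\eta)(x)=\xi(x)\eta(x),\qquad (\xi\sh\eta)^x=\xi^x\sh\eta^x .
\]
Comparing the values at $1$ and the images under $D_v$, we obtain
\begin{equation}\label{eq:cocycle}
(\xi\succ\eta)^x=(\xi\succ\eta)(x)\,\varepsilon+\xi^x\succ\eta^x .
\end{equation}

\subsection{Path conventions}

A weakly geometric $p$-rough path is a continuous path in the group of group-like series truncated at degree $N$, of finite $p$-variation for the metric $\max_{1\leq k\leq N}(k!\norm{(x^{-1}x')_k})^{1/k}$. A \emph{signature path} is a map $x_t=bS_{0,t}(\bX)$ with $b\in\Sp$. We write $x_{s,t}=x_s^{-1}x_t$, and call the image of $x$ its \emph{trace}. By the first two inputs in Section~\ref{sec:external}, we may and shall parametrise signature paths so that
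\begin{equation}\label{eq:holder}
\norm{(x_{s,t})_n}\leq\frac{(C(t-s))^{n/p}}{(n/p)!}\qquad(s\leq t,\ n\geq1).
\end{equation}
Thus $\Sp\subset\cG$, and $x$ is continuous in $\cA$. Reversals and concatenations of signature paths are signature paths. So is $\lambda_P$ when $\deg P\leq N$, since $\norm{(\e^{tP})_n}\leq C_nt^{n/p}$ for $0\leq t\leq1$.

An \emph{arc} is an injective signature path on a nondegenerate interval. A nonconstant tree-reduced path gives an arc once its waiting intervals are removed. By loop erasure (Lemma~\ref{lem:erasure}), the trace of a signature path with distinct endpoints contains an arc with the same endpoints.

\subsection{External inputs}\label{sec:external}

We use the following results.
\begin{enumerate}
\item \textbf{Time change.} A nonconstant continuous path of finite $p$-variation in a metric space is a continuous nondecreasing time change of a $1/p$-H\"older path without waiting intervals. The new time is the $p$th power of the $p$-variation on $[0,t]$; see \cite[Chapter~5]{FV}.
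\item \textbf{Extension theorem.} A $1/p$-H\"older weakly geometric $p$-rough path has exactly one multiplicative extension to all degrees whose level $n$ is $O((t-s)^{n/p})$ for each $n$. This extension is group-like and satisfies \eqref{eq:holder}; see \cite[Theorem~2.2.1]{Lyons} and \cite[Corollary~3.9]{CDLL}.
\item \textbf{Sewing.} Suppose that $\Xi_{s,t}$ is continuous and $\abs{\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}}\leq M(t-s)^\beta$ for $s\leq u\leq t$, where $\beta>1$. Then the Riemann sums of $\Xi$ converge to an additive function $I_{s,t}$, and $\abs{I_{s,t}-\Xi_{s,t}}\leq C_\beta M(t-s)^\beta$; see \cite[Lemma~4.2]{FH}.
\item \textbf{Polynomial approximation.} A smooth function on $\R^d$ is a limit of polynomials in the $C^N$ norm of any closed ball.
\item \textbf{Skew-Hermitian separation.} If $\dim V<\infty$ and $P\neq0$ is a homogeneous Lie polynomial, there is a linear map $\Phi$ from $V$ to skew-Hermitian matrices with $\Phi(P)\neq0$; see \cite[Lemma~4.1]{Bog}. This is needed only for Theorem~\ref{thm:matrix}.
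\end{enumerate}

\section{Line integrals along signature paths}\label{sec:integrals}

\subsection{Construction of the integral}

Let $x:[0,T]\to\cG$ be a signature path, let $F=(F_1,\ldots,F_d)$ be a tuple of real functionals in $\cF$, and put $Y_t=F(x_t)\in\R^d$. We allow complex functionals too, each counting as two real coordinates. For a polynomial $Q$ on $\R^d$, let $Q(F)\in\cF$ be its value in the shuffle algebra. The following is the usual rough integral \cite{Lyons}, built so that its values on polynomial forms are explicit.

\begin{proposition}[Integration of one-forms]\label{prop:integral}
Let $B\subset\R^d$ be a closed ball containing the trace of $Y$. For each smooth complex one-form $\omega$ on $\R^d$ there are numbers $I_{s,t}(\omega)$, linear in $\omega$ and additive in $[s,t]$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\abs{I_{s,t}(\omega)}\leq C\norm\omega_{C^N(B)}$, with $C$ independent of $\omega$;
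\item if $\omega=\dd H$ near $Y([s,t])$, then $I_{s,t}(\omega)=H(Y_t)-H(Y_s)$;
\item if $\omega=Q(w)\,\dd w^j$ with $Q$ a polynomial, then $I_{s,t}(\omega)=\zeta(x_t)-\zeta(x_s)$, where $\zeta=Q(F)\succ F_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $J_{s,t}$ on polynomial forms by the formula in (c). It is additive in $[s,t]$. For a multi-index $\alpha$, equation \eqref{eq:cocycle} gives
\[
J_{s,t}\bigl((w-Y_s)^\alpha\dd w^j\bigr)
=\bigl((F^{x_s}-Y_s\varepsilon)^{\sh\alpha}\succ F_j^{x_s}\bigr)(x_{s,t}).
\]
Each $F_k^{x_s}-Y^k_s\varepsilon$ vanishes in degree zero. Hence the functional on the right vanishes in degrees at most $\abs\alpha$. Its components have a geometric bound that is uniform in $s$, so \eqref{eq:holder} yields
\begin{equation}\label{eq:J}
\bigl|J_{s,t}\bigl((w-Y_s)^\alpha\dd w^j\bigr)\bigr|\leq C_\alpha(t-s)^{(\abs\alpha+1)/p}.
\end{equation}
The case $\alpha=0$ says that $Y$ is $1/p$-H\"older.

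Let $\omega_s$ be the Taylor polynomial of $\omega$ of order $N-1$ at $Y_s$, and set $\Xi_{s,t}=J_{s,t}(\omega_s)$. Then
\[
\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=J_{u,t}(\omega_s-\omega_u).
\]
By Taylor's theorem, the coefficient of $(w-Y_u)^\alpha\dd w^j$ in $\omega_s-\omega_u$ is at most $C\norm\omega_{C^N(B)}\abs{Y_u-Y_s}^{N-\abs\alpha}$. By \eqref{eq:J}, the last display is therefore at most $C\norm\omega_{C^N(B)}(t-s)^\beta$, where $\beta=(N+1)/p>1$. Sewing defines $I$ and gives (a).

If $\omega$ is polynomial, \eqref{eq:J} gives $J_{s,t}(\omega)-\Xi_{s,t}=O((t-s)^\beta)$. Summing over fine partitions proves (c).

For a polynomial $Q$, equation \eqref{eq:half} and the derivation property of $D_v$ give
\[
Q(F)=Q(F)(1)\,\varepsilon+\sum_j(\partial_jQ)(F)\succ F_j .
\]
Hence $J_{s,t}(\dd Q)=Q(Y_t)-Q(Y_s)$. In the situation of (b), apply this to the Taylor polynomial of $H$ of order $N$ at $Y_u$. It gives $\Xi_{u,u'}=H(Y_{u'})-H(Y_u)+O((u'-u)^\beta)$ for nearby $u<u'$ in $[s,t]$, and summation proves (b).
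\end{proof}

We abbreviate $I_{0,T}$ to $I$.

\subsection{Detecting a piece of an arc}

\begin{lemma}[Test forms]\label{lem:test}
Let $x:[0,T]\to\cG$ be an arc. Let $\mathcal C\subset\cF$ separate $x_s$ from $x_t$ whenever $s\neq t$ and $\{s,t\}\neq\{0,T\}$. Let $F^0$ be a finite tuple from $\mathcal C$, and let $U$ be an open set meeting $F^0(x([0,T]))$. Then there are a finite tuple $F=(F^0,F^1)$ from $\mathcal C$ and a smooth one-form $\omega$, with compact support lying over $U$, such that $I(\omega)=1$.
\end{lemma}

\begin{proof}
Choose $0<t_1<t_2<t_3<t_4<T$ with $F^0(x_t)\in U$ for $t\in[t_2,t_3]$. By compactness, we can add finitely many members of $\mathcal C$ so that $Y=F(x)$ satisfies
\[
Y([t_1,t_2])\cap Y([t_3,t_4])=\varnothing,\qquad
Y([t_2,t_3])\cap Y([0,t_1]\cup[t_4,T])=\varnothing .
\]
Take a smooth function $H$ equal to $0$ near $Y([t_1,t_2])$ and to $1$ near $Y([t_3,t_4])$. Take a smooth function $H_0$ equal to $1$ near $Y([t_2,t_3])$, whose support is compact, lies over $U$, and misses $Y([0,t_1]\cup[t_4,T])$. The form $\omega=H_0\,\dd H$ vanishes near $Y([0,t_2]\cup[t_3,T])$ and equals $\dd H$ near $Y([t_2,t_3])$. Proposition~\ref{prop:integral}(b) gives $I(\omega)=1$.
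\end{proof}

As a first application we recover the uniqueness of reduced paths from \cite[Lemma~4.6]{BGLY}.

\begin{corollary}[Uniqueness of arcs]\label{cor:arcs}
Two arcs with the same initial and terminal points differ by an increasing reparametrisation.
\end{corollary}

\begin{proof}
It suffices to show that the arcs $x$ and $x'$ have the same trace. Suppose that $x_{t_0}$ is not on $x'$. By the Hahn--Banach theorem and compactness, there is a finite tuple $F^0$ such that $F^0(x_{t_0})$ lies in the complement $U$ of the trace of $F^0(x')$. Lemma~\ref{lem:test}, with $\mathcal C=\cF$, gives a form with integral $1$ along $F(x)$ and $0$ along $F(x')$. But the two integrals agree on polynomial forms by Proposition~\ref{prop:integral}(c), and hence on all smooth forms by (a).
\end{proof}

\section{Eigenfunctionals and resonance}\label{sec:eigen}

Fix $g\in\cG\setminus\{1\}$ and put $l=\log g$. We do not assume that $l$ is entire. Let $m$ be the least degree with $l_m\neq0$, choose a real $\phi\in(V^{\otimes m})^*$ with $\phi(l_m)=1$, and put $\tau(y)=\phi(y_m)$. For every series $x$ with $x_0=1$,
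\begin{equation}\label{eq:tau}
\tau(g^\theta x)=\theta+\tau(x).
\end{equation}

\subsection{Small eigenvalues}

\begin{lemma}[A left inverse]\label{lem:inverse}
There are $r>0$ and a degreewise continuous linear map $L$ on formal series, bounded on $\cA_r$, such that $l\in\cA_r$, $L1=0$ and $L(ly)=y$ for all $y$. Put $\rho=\norm L_{\cA_r\to\cA_r}^{-1}$. For $\abs\mu<\rho$, the functional $E_\mu=\varepsilon\circ(1-\mu L)^{-1}\in\cA_r^*$ satisfies
\[
E_\mu(1)=1,\qquad E_\mu(ly)=\mu E_\mu(y)\quad(y\in\cA_r).
\]
\end{lemma}

\begin{proof}
Put $L_0y=\sum_{n\geq m}(\phi\otimes\id)y_n$, so that $\norm{L_0y}_r\leq r^{-m}\norm\phi\norm y_r$ for every $r$. Since $l$ has no component below degree $m$, we have $L_0(ly)=uy$, where $u=L_0l$ has constant term $1$. For small $r$ we have $\norm{g-1}_r<1$, so $l$ and $u$ belong to $\cA_r$. Decrease $r$ until $\norm{u-1}_r<1$, and set $Ly=u^{-1}L_0y$. The assertions about $E_\mu$ follow from $\varepsilon(ly)=0$ and $(1-\mu L)^{-1}=1+\mu(1-\mu L)^{-1}L$.
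\end{proof}

We keep this value of $r$ throughout the section.

\subsection{Admissible power series}

Define
\[
\cH(g)=\{\psi\in\C[[z]]:\psi(l)\in\cA\}.
\]
This set contains $\e^z$, and it contains $z$ exactly when $l$ is entire.

\begin{lemma}\label{lem:H}
The set $\cH(g)$ is closed under differentiation and consists of entire functions.
\end{lemma}

\begin{proof}
Let $\psi\in\cH(g)$. The two summands of $\Delta l$ commute, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Delta\psi(l)=\sum_{j\geq0}\frac{l^j}{j!}\boxtimes\psi^{(j)}(l).
\end{equation}
For a fixed degree in the first factor, only finitely many $j$ contribute. Apply $\id\boxtimes\tau$ and use $\tau(\psi^{(j)}(l))=\psi^{(j+1)}(0)$. The left side gives an entire series and the right side gives $\psi'(l)$. Thus $\psi'\in\cH(g)$.

The $j$th coefficient of $\psi$ is $\varepsilon(L^j\psi(l))$. Hence $\psi$ has radius of convergence at least $\rho$, and $E_\mu(\psi(l))=\psi(\mu)$ for $\abs\mu<\rho$. The same holds for each $\psi^{(j)}$. Applying $\id\boxtimes E_\mu$ to \eqref{eq:taylor} now shows that the Taylor series of $\psi$ at $\mu$ belongs to $\cH(g)$.

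Let $\rho_*\geq\rho$ be the infimum of the radii of convergence of the members of $\cH(g)$, and suppose that it is finite. Choose $\psi\in\cH(g)$ with radius less than $\rho_*+\rho$, and a singular point $z_0$ on its circle of convergence. There is $\mu\in[0,z_0]$ with $\abs\mu<\rho$ and $\abs{z_0-\mu}<\rho_*$. The Taylor series at $\mu$ has radius at least $\rho_*$, so it continues $\psi$ through $z_0$, a contradiction.
\end{proof}

\subsection{Weights}

Say that $\xi\in\cF$ has \emph{weight} $\mu\in\C$ if
\[
\xi(\psi(l)y)=\psi(\mu)\xi(y)\qquad(\psi\in\cH(g),\ y\in\cA).
\]

\begin{lemma}[Calculus of weights]\label{lem:weights}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\xi\in\cA_r^*$ and $\xi(ly)=\mu\xi(y)$ on $\cA_r$, then $\xi$ has weight $\mu$.
\item If $\xi$ has weight $\mu$, then so does $y\mapsto\xi(yb)$ for every $b\in\cA$. The conjugate functional $\bar\xi(y)=\overline{\xi(\bar y)}$ has weight $\bar\mu$.
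\item If $\xi$ and $\eta$ have weights $\mu$ and $\mu'$, then $\xi\sh\eta$ has weight $\mu+\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H}, the power series for $\psi(l)$ converges in $\cA_r$, which gives (a). The first part of (b) is immediate. The second holds because $l$ is real, so that $\cH(g)$ is closed under conjugation of coefficients.

For (c), assume $\eta\neq0$ and let $\psi\in\cH(g)$. By \eqref{eq:taylor} and Lemma~\ref{lem:H}, for $y,y'\in\cA$,
\[
(\id\boxtimes\eta)\bigl(\Delta\psi(l)\,(y\boxtimes y')\bigr)
=\sum_j\frac{\psi^{(j)}(\mu')\eta(y')}{j!}\,l^jy
=\eta(y')\,\psi(l+\mu')y .
\]
Taking $y=1$ and $\eta(y')\neq0$ shows that $\psi(\cdot+\mu')\in\cH(g)$. We may therefore apply $\xi$ and use its weight. This gives
\[
(\xi\boxtimes\eta)(\Delta\psi(l)\,u)=\psi(\mu+\mu')(\xi\boxtimes\eta)(u)
\]
for $u=y\boxtimes y'$, and by density for all $u\in\cA^{(2)}$. Now take $u=\Delta y$.
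\end{proof}

\subsection{The resonant identity}

\begin{proposition}[Resonance]\label{prop:resonance}
Let $\xi,\eta\in\cF$ have weights with sum $\kappa\in2\pi i\Z$. If $(\xi\succ\eta)(g)\neq0$, then $\psi(z+\kappa)=\psi(z)$ for every $\psi\in\cH(g)$ and $z\in\C$.
\end{proposition}

\begin{proof}
Put $\zeta=\xi\succ\eta$. By \eqref{eq:half} and Lemma~\ref{lem:weights}, each $D_v\zeta$ has weight $\kappa$. Thus
\[
\zeta(\psi(l)y)=\psi(\kappa)\zeta(y)\qquad(\psi\in\cH(g))
\]
when $y$ is a nonempty word, and hence whenever $y\in\cA$ and $\varepsilon(y)=0$. The entire series $b=\psi(l)-\psi(0)$ and $c=g-1$ commute and have no constant term. Since $\zeta(1)=0$ and $\e^z\in\cH(g)$,
\[
\bigl(\psi(\kappa)-\psi(0)\bigr)\zeta(g)=\zeta(bc)=\zeta(cb)=(\e^\kappa-1)\zeta(b)=0 .
\]
So $\psi(\kappa)=\psi(0)$. Applying this to every derivative of $\psi$ proves the claim.
\end{proof}

\section{Symmetries of a cyclically reduced arc}\label{sec:symmetry}

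\subsection{Cyclic reduction}

An arc $x:[0,T]\to\cG$ from $1$ to $g$ is \emph{cyclically reduced} if $x_t=g^jx_s$, with $j\in\Z\setminus\{0\}$, holds only when $\{s,t\}=\{0,T\}$.

\begin{lemma}[Cyclic reduction]\label{lem:cyclic}
Let $x$ be a signature path from $1$ to $g\neq1$. There are a point $a=x_{t_*}$ and an integer $n\neq0$ such that $h=a^{-1}g^na$ is the endpoint of a cyclically reduced arc.
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $s\leq t$ such that $x_t=g^nx_s$ for some integer $n\neq0$. It contains $(0,T)$ and misses the diagonal. By \eqref{eq:tau}, $n=\tau(x_t)-\tau(x_s)$ is bounded, so $Z$ is compact. Choose $(s,t)\in Z$ with $t-s$ minimal, let $n$ be the associated integer, and put $a=x_s$.

The path $a^{-1}x|_{[s,t]}$ runs from $1$ to $h=a^{-1}g^na$. If $a^{-1}x_{u'}=h^ja^{-1}x_u$ with $u,u'\in[s,t]$ and $j\neq0$, then $x_{u'}=g^{nj}x_u$, and minimality forces $\{u,u'\}=\{s,t\}$. Thus $1$ and $h$ are the only points of its trace that are related by a nonzero power of $h$. Any arc from $1$ to $h$ in that trace is cyclically reduced, and Lemma~\ref{lem:erasure} supplies one.
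\end{proof}

\subsection{Coordinates modulo the powers of $g$}\label{sec:generators}

We return to the notation of Section~\ref{sec:eigen} and construct two families of functionals. The first distinguishes the orbits of $\theta\mapsto g^\theta x$, and the second records the position along an orbit modulo $1$.

On functionals of finite degree, $\partial\xi(y)=\xi(ly)$ defines a locally nilpotent operator. It is a derivation of the shuffle product because $\Delta l=l\boxtimes1+1\boxtimes l$, and $\partial\tau=\varepsilon$. For a real functional $\chi$ of finite degree, define the finite sum
\[
q_\chi=\sum_{j\geq0}\frac{(-1)^j}{j!}\,\tau^{\sh j}\sh\partial^j\chi .
\]
This is the classical Dixmier projection onto the kernel of a locally nilpotent derivation. The sum for $\partial q_\chi$ telescopes to zero, so $q_\chi$ has weight $0$. Moreover,
\begin{equation}\label{eq:slice}
q_\chi(x)=\chi\bigl(g^{-\tau(x)}x\bigr)\qquad(x\in\cG).
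\end{equation}

Next fix an integer $K\geq1$ and a functional $E\in\cA_r^*$ with
\begin{equation}\label{eq:E}
E(1)=1,\qquad E(ly)=\frac{2\pi i}{K}E(y)\quad(y\in\cA_r).
\end{equation}
Lemma~\ref{lem:inverse} provides one for all large $K$. For $b\in\cG$, let $f_b$ be the $K$th shuffle power of $y\mapsto E(yb^{-1})$. By Lemma~\ref{lem:weights}, $f_b$ has weight $2\pi i$ and $\bar f_b$ has weight $-2\pi i$. We call the functionals $q_\chi$, $f_b$ and $\bar f_b$ \emph{generators}.

\begin{lemma}[Separation]\label{lem:separation}
Let $x,x'\in\cG$ and $\theta\in\R$. If $q_\chi(x')=q_\chi(x)$ for all $\chi$, and $f_b(x')=\e^{2\pi i\theta}f_b(x)$ for all $b$, then $x'=g^{\theta+j}x$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice} and the Hahn--Banach theorem, $x'=g^sx$ for some $s\in\R$. Take $b=x$. Then $f_b(x)=1$, while \eqref{eq:E} gives $f_b(x')=E(\e^{sl})^K=\e^{2\pi is}$. Hence $s-\theta\in\Z$.
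\end{proof}

Let $\Sigma$ be the set of $k\in\Z$ for which there are a shuffle monomial $\xi$ in the generators and a generator $\eta$, of total weight $2\pi ik$, with $(\xi\succ\eta)(g)\neq0$. The empty monomial is allowed.

\subsection{From invariant integrals to an invariant curve}

\begin{proposition}[Rotations preserving the integrals]\label{prop:rotation}
Let $x:[0,T]\to\cG$ be a cyclically reduced arc from $1$ to $g$, and put
\[
\Gamma=\bigcup_{j\in\Z}g^jx([0,T])\subset\Sp .
\]
If $\theta\in\R$ and $k\theta\in\Z$ for every $k\in\Sigma$, then $g^\theta\in\Gamma$.
\end{proposition}

\begin{proof}
Let $F$ be any finite tuple of functionals $q_\chi$ and $f_b$. It maps $\cG$ to a space $\R^{d}\times\C^{d'}$, on which we let $\rot_\theta$ multiply the complex coordinates by $\e^{2\pi i\theta}$. We claim that integration along $F(x)$ satisfies
\begin{equation}\label{eq:invariance}
I(\rot_{-\theta}^*\omega)=I(\omega)
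\end{equation}
for every smooth one-form $\omega$.

First let $\omega$ be a monomial in the real coordinates, the complex coordinates and their conjugates, multiplied by the differential of one of them. By Proposition~\ref{prop:integral}(c), $I(\omega)=(\xi\succ\eta)(g)$, where $\xi$ is the corresponding monomial in the generators and $\eta$ is a generator. If their total weight is $2\pi ik$, then $\rot_{-\theta}^*\omega=\e^{-2\pi ik\theta}\omega$. Either $I(\omega)=0$, or $k\in\Sigma$ and this factor is $1$. So \eqref{eq:invariance} holds for polynomial forms. The general case follows by approximation in $C^N$ on a ball centred at the origin, using Proposition~\ref{prop:integral}(a).

Now suppose that $g^\theta\notin\Gamma$. Then no $x_t$ has the form $g^{\theta+j}$ with $j\in\Z$. Lemma~\ref{lem:separation}, applied to the pairs $1,x_t$, and compactness give a finite tuple $F^0$ with
\[
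\rot_\theta F^0(1)\notin F^0(x([0,T])).
\]
Therefore
\[
U=\{w:\rot_\theta w\notin F^0(x([0,T]))\}
\]
is an open neighbourhood of $F^0(x_0)$. Since $x$ is cyclically reduced, Lemma~\ref{lem:separation} with $\theta=0$ shows that the functionals $q_\chi$ and $f_b$ satisfy the separation hypothesis of Lemma~\ref{lem:test}. That lemma gives a larger tuple $F$ and a form $\omega$, supported over $U$, with $I(\omega)=1$. The support of $\rot_{-\theta}^*\omega$ is $\rot_\theta(\operatorname{supp}\omega)$, which misses $F(x([0,T]))$. Hence $I(\rot_{-\theta}^*\omega)=0$, contradicting \eqref{eq:invariance}.
\end{proof}

\begin{proposition}[Dichotomy for cyclically reduced arcs]\label{prop:dichotomy}
Let $g$ be the endpoint of a cyclically reduced arc, and let $\nu\Z$, with $\nu\geq0$, be the subgroup of $\Z$ generated by $\Sigma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\nu\geq1$, then $g^{1/\nu}\in\Sp$, and every $\psi\in\cH(g)$ has period $2\pi i\nu$.
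\item If $\nu=0$, then $l$ is a Lie polynomial of degree at most $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:rotation} with $\theta=1/\nu$ and from Proposition~\ref{prop:resonance}.

In case (b), $g^\theta\in\Gamma$ for every real $\theta$. Extend the arc to $\R$ by $x_{t+T}=gx_t$. The extension is continuous, and it is injective because the arc is cyclically reduced. It is proper because $\tau(x_{t+T})=\tau(x_t)+1$. It is therefore a homeomorphism onto $\Gamma$. We can thus write $g^\theta=x_{\sigma(\theta)}$ with $\sigma$ continuous and injective. Since $\sigma(0)=0$ and $\sigma(1)=T$, the map $\sigma$ is increasing.

For an integer $M\geq1$, one of the intervals $[\sigma(j/M),\sigma((j+1)/M)]$, $0\leq j<M$, has length at most $T/M$. The increment of $x$ over it is $g^{1/M}$. By \eqref{eq:holder},
\[
\norm{l_n}=\lim_{M\to\infty}M\norm{(g^{1/M})_n}\leq C_n\lim_{M\to\infty}M^{1-n/p}=0
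\qquad(n>p).\qedhere
\]
\end{proof}

\section{Proof of the classification theorems}\label{sec:proofs}

\subsection{Entire functions of a signature}\label{sec:calculus-proof}

\begin{proof}[Proof of Theorem~\ref{thm:calculus}]
If $g$ has the form \eqref{eq:normal}, then $l=aPa^{-1}$ belongs to every Banach algebra $\cA_s$. So does $\psi(l)$ for each entire function $\psi$. The converse in (i) is Lemma~\ref{lem:H}.

For a general $g=S(\bX)\neq1$, take $a=S_{0,t_*}(\bX)$, $n$ and $h=a^{-1}g^na$ from Lemma~\ref{lem:cyclic}. Let $\nu_h$ be the integer attached to $h$ in Proposition~\ref{prop:dichotomy}. If $\nu_h=0$, then $P=n^{-1}\log h$ has degree at most $N$ and $g=a\e^Pa^{-1}$.

Suppose that $g$ does not have the form \eqref{eq:normal}, so that $\nu_h\geq1$, and put $\nu=\nu_h/\abs n$. Since
\[
\psi(l)=a\,\psi(n^{-1}\log h)\,a^{-1},
\]
we have $\psi\in\cH(g)$ if and only if $\psi(\cdot/n)\in\cH(h)$. Thus every member of $\cH(g)$ is an entire function with period $2\pi i\nu$. The example $\psi(z)=\e^z$ shows that $\nu$ is an integer. Also
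\[
g^{1/\nu}=a\,h^{\pm1/\nu_h}a^{-1}\in\Sp .
\]

Conversely, an entire function with period $2\pi i\nu$ has an expansion $\psi(z)=\sum_{j\in\Z}c_j\e^{jz/\nu}$ with $\sum_j\abs{c_j}M^{\abs j}<\infty$ for every $M>0$. The series $\sum_jc_j(g^{1/\nu})^j$ then converges in every $\cA_s$, and its sum is $\psi(l)$ in each degree. So $\psi\in\cH(g)$.

If $g=b^k$ with $b\in\Sp$ and $k\geq1$, then $b=g^{1/k}$ is entire. Hence $\e^{z/k}$ has period $2\pi i\nu$, and $k$ divides $\nu$. This identifies $\nu$ as the largest such integer and proves (ii).

Finally, in case (ii), $g^\theta$ is entire exactly when $\theta\nu\in\Z$, and then it lies in $\Sp$. In case (i), $g^\theta=a\e^{\theta P}a^{-1}\in\Sp$ for every real $\theta$. This proves the last two assertions.
\end{proof}

\subsection{The normal form and its axis}

If $g=a\e^Pa^{-1}\neq1$ as in \eqref{eq:normal}, call
\[
A=\{g^\theta a:\theta\in\R\}=\{a\e^{\theta P}:\theta\in\R\}
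\]
its \emph{axis}. By \eqref{eq:tau}, $A$ is closed and homeomorphic to $\R$. Its nondegenerate compact segments are traces of arcs.

\begin{lemma}[Uniqueness of the axis]\label{lem:axis}
The axis $A$ and the polynomial $P$ depend only on $g$.
\end{lemma}

\begin{proof}
Let $g=a'\e^{P'}(a')^{-1}$ be a second representation, with axis $A'$. The axes are orbits of the same one-parameter group, so they are equal or disjoint. If they are equal, then $a'=g^\theta a$ for some $\theta$, and $P'=(a')^{-1}la'=a^{-1}la=P$.

Suppose that they are disjoint. An arc from $a$ to $a'$ has a subarc $\beta$, from some $b\in A$ to some $b'\in A'$, that meets $A\cup A'$ only at its endpoints. For a large integer $j$, the arc $g^j\beta$ is disjoint from $\beta$ by \eqref{eq:tau}. It too meets $A\cup A'$ only at its endpoints. Travel along $A$ from $b$ to $g^jb$, then along $g^j\beta$, and then along $A'$ from $g^jb'$ to $b'$. This is a second arc from $b$ to $b'$, contradicting Corollary~\ref{cor:arcs}.
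\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g=1$ we must have $P=0$, and we take $t_*=0$. Let $g\neq1$. If \eqref{eq:normal} holds, then $l=aPa^{-1}$ is entire. If $l$ is entire, then $\cH(h)$ contains the function $z$, which has no nonzero period. Hence $\nu_h=0$ in Section~\ref{sec:calculus-proof}, and \eqref{eq:normal} holds with $a=S_{0,t_*}(\bX)$. Lemma~\ref{lem:axis} gives the uniqueness of $P$.
\end{proof}

\subsection{The statements about paths}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Sufficiency follows from Theorem~\ref{thm:main}. For necessity, a tree-reduced path with $g=1$ is constant, so we may assume that the signature path $x$ is an arc. By Theorem~\ref{thm:main} it meets the axis $A$. Let $b=x_{t_1}$ be its first point on $A$, let $\bB$ be the prefix ending at time $t_1$, and put $\beta=x([0,t_1])$. Then $g=b\e^Pb^{-1}$.

The signature path of $\bB*\lambda_P*\overleftarrow{\bB}$ runs through $\beta$, then along $A$ from $b$ to $gb$, and then backwards through $g\beta$. We have $\beta\cap A=\{b\}$ and $g\beta\cap A=\{gb\}$. If $\beta$ met $g\beta$, loop erasure would give an arc from $b$ to $gb$ inside $\beta\cup g\beta$, different from the one in $A$. Corollary~\ref{cor:arcs} excludes this. The concatenation therefore gives an arc from $1$ to $g$, and by the same corollary it is a reparametrisation of $x$.

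In particular, the trace of $x$ meets $A$ in $\{g^\theta b:0\leq\theta\leq1\}$. Let $b'$ be the signature of any prefix with the required property. By Lemma~\ref{lem:axis}, both $b'$ and $gb'$ lie in this set. Hence $b'=b$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Sufficiency is clear. For necessity, let $\mathscr T$ be the trace of $t\mapsto S_{0,t}(\bX)$. Then $\log(b^{-1}b')$ is entire for all $b,b'\in\mathscr T$. Call an arc \emph{straight in direction $P$} if it has the form $t\mapsto b\e^{\theta(t)P}$ with $\theta$ increasing and $\deg P\leq N$. We show that every arc $x:[0,1]\to\mathscr T$ is straight.

By Corollary~\ref{cor:path}, each $x|_{[0,t]}$ with $t>0$ is either straight or of the form $\bB*\lambda_{P'}*\overleftarrow{\bB}$ with $\bB$ nonconstant and $P'\neq0$. In the second case, it begins with a straight piece in a direction $P$ if and only if it ends with one in direction $-P$. Taking $t=1$, we find a straight subarc. Taking $t$ to be the end of that subarc, we see that $x$ begins with a straight piece, say in direction $P$.

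Let $[0,s]$ be the maximal initial interval on which $x$ is straight in direction $P$, and suppose that $s<1$. For every $t>s$, the arc $x|_{[0,t]}$ is not straight, so it ends with a straight piece in direction $-P$. Let $[s',1]$ be the maximal final interval on which $x$ is straight in direction $-P$. If $s'>s$, the case $t=s'$ would extend this interval. So $s'\leq s$, and $x$ retraces itself just after time $s$. This contradicts injectivity.

By loop erasure, $\mathscr T$ is thus either $\{1\}$ or a union of straight arcs starting at $1$. Two such arcs with linearly independent directions meet only at $1$, and their union would be an arc in $\mathscr T$ that is not straight. Hence $\mathscr T\subset\{\e^{\theta P}:\theta\in\R\}$ for a single $P$. The parameter $\theta(t)$ is continuous by \eqref{eq:tau}, and it is monotone if $\bX$ is tree-reduced.
\end{proof}

\subsection{Matrix developments}

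\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $g\neq1$, and suppose that $\Phi(l):=\sum_n\Phi(l_n)$ converges for every $\Phi$. We show that $g$ has the form \eqref{eq:normal}. Replacing $\Phi$ by $z\Phi$ shows that $\sum_nz^n\Phi(l_n)$ is an entire function of $z$. Comparison of Taylor coefficients gives $\Phi(g)=\e^{\Phi(l)}$. The hypothesis passes from $l$ to $n\,a^{-1}la$ for $a\in\Sp$. By Lemma~\ref{lem:cyclic}, we may therefore assume that $g$ is the endpoint of a cyclically reduced arc.

Call $\xi\in\cF$ \emph{rational} if $\xi(y)=\alpha\Phi(y)\beta$ for a development $\Phi$, a row vector $\alpha$ and a column vector $\beta$. Equivalently, $\xi$ lies in a finite-dimensional space stable under all $D_v$. Rational functionals include those of finite degree. They are closed under conjugation, right translation, $\sh$ and $\succ$.

The functional $E$ in \eqref{eq:E} can be chosen rational. Take a skew-Hermitian development $\Phi_0$ with $\Phi_0(l_m)\neq0$. For real $z$, the matrix $(z\Phi_0)(l)$ is skew-Hermitian and continuous in $z$. It vanishes at $0$ and is nonzero for small $z\neq0$. Choose $z_0>0$ so small that this holds at $z_0$ and that $z\Phi_0$ is bounded on $\cA_r$ for $0\leq z\leq z_0$. For large $K$, some $z\in(0,z_0)$ gives this matrix operator norm $2\pi/K$. After replacing $\Phi_0$ by its complex conjugate if necessary, it has the eigenvalue $2\pi i/K$. With a corresponding unit left eigenvector $\alpha$, set $E(y)=\alpha\,(z\Phi_0)(y)\,\alpha^*$. All the generators are now rational.

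On rational functionals, the hypothesis allows us to define
\[
\partial\xi(y)=\sum_n\xi(l_ny)=\alpha\Phi(l)\Phi(y)\beta .
\]
This operator commutes with right translations and is a derivation of the shuffle product, since each $l_n$ is a Lie element. It multiplies each monomial in the generators by its weight. Let $\zeta=\xi\succ\eta$ be as in the definition of $\Sigma$, with total weight $\kappa\in2\pi i\Z\setminus\{0\}$. By \eqref{eq:half}, $D_v(\partial\zeta-\kappa\zeta)=0$ for all $v$. Hence $\partial\zeta=\kappa\zeta+c\varepsilon$ for a constant $c$. Since $\zeta$ is rational, $\zeta(1)=0$ and $\partial\varepsilon=0$,
\[
\zeta(g)=\sum_{j\geq1}\frac{(\partial^j\zeta)(1)}{j!}=c\,\frac{\e^\kappa-1}{\kappa}=0 .
\]
Thus $\Sigma\subset\{0\}$, and Proposition~\ref{prop:dichotomy}(b) completes the proof.
\end{proof}

\section{Conclusion}

At every roughness and over every Banach space, the signatures with entire logarithm are the conjugates of signatures of pure rough paths. For any other signature $g$, the only entire series of the form $\psi(\log g)$ are the everywhere convergent Laurent series in the root $g^{1/\nu}$.

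Finite $p$-variation is used to integrate one-forms and to bound the degree of $P$. The shuffle relations are used throughout, and we make no claim about non-geometric rough paths. The argument is qualitative and does not compute the radius when it is finite.

\appendix

\section{Loop erasure}

The following fact is standard \cite{BGLY}; its topological part is due to B\"orger \cite{Bor}.

\begin{lemma}[Loop erasure]\label{lem:erasure}
If a signature path $x:[0,T]\to\cG$ has distinct endpoints, its trace contains an arc from $x_0$ to $x_T$.
\end{lemma}

\begin{proof}
Call a closed set $Z\subset[0,T]$ admissible if it contains $0$ and $T$, and $x_s=x_t$ for each component $(s,t)$ of its complement. The intersection of a chain of admissible sets is admissible. Indeed, if $(s,t)$ is a gap of the intersection and $\delta>0$ is small, some member of the chain misses $[s+\delta,t-\delta]$. That member has a gap with endpoints within $\delta$ of $s$ and $t$, and continuity gives $x_s=x_t$. By Zorn's lemma there is a minimal admissible set $Z$.

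Let $\tilde x$ equal $x$ on $Z$ and be constant on the closure of each gap. If $[s,t]$ misses $Z$, then $\tilde x_{s,t}=1$. Otherwise $\tilde x_{s,t}=x_{s',t'}$, where $s'$ and $t'$ are the first and last points of $Z\cap[s,t]$. Thus $\tilde x$ satisfies \eqref{eq:holder}, and by uniqueness in the extension theorem it is a signature path. If $\tilde x_s=\tilde x_t$ in the second case, then $Z\setminus(s',t')$ is admissible. Minimality gives $Z\cap(s',t')=\varnothing$, so $\tilde x$ is constant on $[s,t]$. Removing the waiting intervals of $\tilde x$ gives the required arc.
\end{proof}

\end{document}
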